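# A short proof of the Peres–Solomyak theorem on the length of projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres and Solomyak showed that $\int_0^1\varphi(r)r^{-2}\,dr<\infty$ is the sharp condition for planar sets of positive $\mathcal H^\varphi$-measure to have almost all projections of positive length. We give a short proof of their theorem under its original hypotheses. The example is an infinite sum of square grids and randomly rotated two-point sets. Its projections are estimated by the Cauchy–Schwarz inequality and a telescoping sum.

## 1. Introduction

Write $p_\theta(x)=x\cdot(\cos\theta,\sin\theta)$, and let $|F|$ be the Lebesgue measure of $F\subset\mathbb R$. Let $\mathcal H^\varphi$ be the Hausdorff measure with gauge $\varphi$. Up to normalization, the integral-geometric measure of a Borel set $A\subset\mathbb R^2$ is
$$\mathcal I^1(A)=\int_0^\pi\!\!\int_{\mathbb R}\#\big(A\cap p_\theta^{-1}(t)\big)\,dt\,d\theta .$$
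Thus $\mathcal I^1(A)=0$ if and only if $|p_\theta A|=0$ for almost every $\theta$.

**Theorem 1** (Peres–Solomyak [PS]). *Let $\varphi:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\varphi(r)/r^2$ nonincreasing. The following are equivalent.*

- **(i)** $\int_0^1\varphi(r)r^{-2}\,dr<\infty$.
- **(ii)** *Every Borel set $A\subset\mathbb R^2$ with $\mathcal H^\varphi(A)>0$ satisfies $|p_\theta A|>0$ for almost every $\theta$.*
- **(iii)** *$\mathcal H^\varphi$ is absolutely continuous with respect to $\mathcal I^1$ on Borel sets.*

This answered a question of Mattila [M2], after a partial result of Joyce and Mörters [JM]. The implications (i)⇒(ii)⇒(iii) are classical and are recalled in Section 3. The substance is (iii)⇒(i).

### Previous work

The only proof of (iii)⇒(i) for all these gauges that I know is the original one. It builds a random dyadic set and uses Chebyshev's inequality to delete squares with atypical weighted digit counts. It then sorts the remaining squares into two classes, depending on the slope of a test line. The probability of hitting the line is bounded by conditioning on the first or last retained square of each class that the line meets.

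A different method is known for Cantor sets made of randomly rotated discs. Zhang [Z], who credits Nazarov for help with the key lemma, showed that overlaps give a quadratic recursion for the expected length of a projection. Vardakis and Volberg [VV] treated independent rotations. Related grid models are studied in [CSS].

The closest result is due to Chang, Dąbrowski and Del Nin [CDD]. Their sets have $4^j$ discs of radius $\rho_j$ in generation $j$, where $\rho_{j+1}\le\rho_j/3$. Using a more intricate recursion, they obtain sharp estimates. In particular, almost surely almost all projections are null if and only if $\sum_j4^{-j}/\rho_j=\infty$. These sets do not suffice for Theorem 1, which allows $\varphi$ to grow like $r^2$ over arbitrarily long ranges of scales (see Section 4.3).

### What is new

Section 2 gives a short, self-contained proof of (iii)⇒(i) for every gauge in Theorem 1. It uses one random angle per generation. Nothing is deleted, no digits are counted, no individual line is examined, and all directions are treated alike.

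The new point is that Zhang's overlap estimate survives when the random translation is *much shorter* than the set being translated. We can therefore translate a whole fine grid by less than its mesh. The two copies stay separated in the plane, which gives positive Hausdorff measure. Their projections still overlap by the amount that the integral test requires.

The same argument gives a decay rate. It also proves the higher-dimensional theorem under weaker regularity assumptions than those stated in [PS]. Both appear in Section 4.

Besides the overlap idea from [Z], I borrow the alternation of full subdivision and random steps from [PS]. Taking reciprocals in a quadratic recursion is a standard device for branching processes and percolation on trees (compare [L]). The choice of scales resembles the Oskolkov–Janson discretization of quasi-concave functions (see [J]).

## 2. Proof of (iii)⇒(i)

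**Lemma 2.** *Let $b>0$, and let $F\subset\mathbb R$ be a compact set contained in an interval of length $\ell=nb$, where $n$ is a positive integer. If $\omega$ is uniform on $[0,2\pi)$, then*
$$\mathbb E\,\big|F\cup(F+b\cos\omega)\big|\le 2|F|-\frac{|F|^2}{\pi\ell}.$$

*Proof.* On $(-b,b)$, the variable $b\cos\omega$ has density $f(t)=\pi^{-1}(b^2-t^2)^{-1/2}\ge 1/(\pi b)$. Cut the given interval into intervals $I_1,\dots,I_n$ of length $b$. By Fubini and Cauchy–Schwarz,
$$\mathbb E\,\big|F\cap(F+b\cos\omega)\big|=\iint_{F\times F}f(x-y)\,dx\,dy\ge\frac1{\pi b}\sum_{i=1}^n|F\cap I_i|^2\ge\frac{|F|^2}{\pi bn}.$$
Subtract this from $2|F|$. ∎

Now assume that $\int_0^1\varphi(r)r^{-2}\,dr=\infty$. We construct a compact set $A$ with $\mathcal H^\varphi(A)>0$ and $\mathcal I^1(A)=0$, so that (iii) fails.

If $\varphi(0+)>0$, the middle-thirds Cantor set on a line will do. So assume $\varphi(0+)=0$, and normalize $\varphi(1)=1$. The hypotheses on $\varphi$ say that
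$$\varphi(s)\le\varphi(r)\le(r/s)^2\varphi(s)\qquad(s\le r). \tag{1}$$
In particular, $\varphi$ is continuous. Also $\varphi(r)/r^2\to\infty$ as $r\to0$, since this function is monotone and not integrable.

### Step 1. The scales

Put $r_0=1$. Given $r_k$, let $m_k$ be the least positive integer $m$ such that
$$2m^2\varphi\Big(\frac{r_k}{4m}\Big)\ge\varphi(r_k).$$
It exists because $\varphi(r)/r^2\to\infty$. Put $s_k=r_k/(4m_k)$. By continuity, we can choose $r_{k+1}\in(0,s_k]$ with
$$2m_k^2\,\varphi(r_{k+1})=\varphi(r_k). \tag{2}$$
Let $\lambda_k=\varphi(r_k)/r_k$. We claim that
$$\sum_{k\ge0}\lambda_k=\infty. \tag{3}$$

First, $m_k^2\varphi(s_k)\le2\varphi(r_k)$. This is clear if $m_k=1$. Otherwise, minimality gives
$$m_k^2\varphi(s_k)\le4(m_k-1)^2\varphi\Big(\frac{r_k}{4(m_k-1)}\Big)<2\varphi(r_k).$$
By (2), it follows that $\varphi(s_k)\le4\varphi(r_{k+1})$. By (1), $\varphi(r)/r^2\le\varphi(s_k)(r^{-2}+s_k^{-2})$ for all $r>0$. Hence
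$$\int_{r_{k+1}}^{r_k}\frac{\varphi(r)}{r^2}\,dr\le\frac{\varphi(s_k)}{r_{k+1}}+\frac{16m_k^2\varphi(s_k)}{r_k}\le4\lambda_{k+1}+32\lambda_k. \tag{4}$$
Since $r_k\le4^{-k}\to0$, summing over $k$ proves (3).

### Step 2. The set

Divide the square $Q_k=[-r_k/2,r_k/2]^2$ into $m_k^2$ square *cells* of side $4s_k$, and let $G_k$ be the set of their centres. Let $v_0,v_1,\dots$ be independent random vectors, with $v_k$ uniform on the circle of radius $s_k$ about the origin. Using Minkowski sums, define
$$D_k=G_k+\{-v_k,v_k\},\qquad A_k=D_k+D_{k+1}+\cdots,\qquad A=A_0 .$$

For $g\in G_k$, the two squares $g\pm v_k+Q_{k+1}$ lie in the interior of the cell centred at $g$, because $s_k+r_{k+1}/2<2s_k$. They are disjoint, because $\|2v_k\|_\infty\ge\sqrt2\,s_k>r_{k+1}$.

So $A_k$ is a compact subset of $Q_k$, and $A$ is a Cantor set. Its squares of generation $k$ are the pairwise disjoint squares
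$$x_0+\dots+x_{k-1}+Q_k,\qquad x_j\in D_j .$$
By (2), there are exactly $1/\varphi(r_k)$ of them. Each consists of $m_k^2$ cells, and each cell contains two squares of generation $k+1$.

### Step 3. The measure is positive for every choice of the $v_k$

Let $\mu$ be the probability measure on $A$ that gives mass $\varphi(r_k)$ to each square of generation $k$. It has no atoms. A cell of generation $k$ has side $r_k/m_k$ and mass $\varphi(r_k)/m_k^2=2\varphi(r_{k+1})$.

Let $U$ be a set of diameter $r\in(r_{k+1},r_k]$. The cells of generation $k$ that meet $U$ have disjoint interiors and lie in a square of side $r+2r_k/m_k$. Comparing areas, their number is at most
$$(2+m_kr/r_k)^2\le8+2m_k^2r^2/r_k^2 .$$
Therefore, by (1),
$$\mu(U)\le16\,\varphi(r_{k+1})+2\,\frac{r^2}{r_k^2}\,\varphi(r_k)\le18\,\varphi(r).$$
Summing over any cover of $A$ by sets of diameter at most $1$ gives $\mathcal H^\varphi(A)\ge1/18$.

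### Step 4. The projections are null

Fix $\theta$ and put $L_k=\mathbb E\,|p_\theta A_k|$. For a given $k$, let
$$F=p_\theta(G_k+A_{k+1}),\qquad a=\mathbb E|F|\le m_k^2L_{k+1}.$$
These lengths are jointly measurable in $\theta$ and the $v_j$. Indeed, replacing the tail $A_n$ by $Q_n$ and letting $n\to\infty$ exhibits each as a decreasing limit of continuous functions.

The set $p_\theta A_k$ is a translate of $F\cup(F+2p_\theta v_k)$. The shift $2p_\theta v_k$ is independent of $F$ and has the law of $2s_k\cos\omega$. Moreover, $F\subset p_\theta Q_k$ lies in an interval of length $2r_k=4m_k\cdot2s_k$. Lemma 2 and the inequality $\mathbb E(|F|^2)\ge a^2$ give
$$L_k\le2a\Big(1-\frac{a}{4\pi r_k}\Big).$$

If $L_k>0$, then $0<a<4\pi r_k$ and $L_{k+1}>0$. Taking reciprocals and using $1/(1-u)\ge1+u$ for $u<1$, we get
$$\frac1{L_k}\ge\frac1{2a}+\frac1{8\pi r_k}\ge\frac1{2m_k^2L_{k+1}}+\frac1{8\pi r_k}.$$
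Multiply by $\varphi(r_k)$ and use (2):
$$\frac{\varphi(r_k)}{L_k}\ge\frac{\varphi(r_{k+1})}{L_{k+1}}+\frac{\lambda_k}{8\pi}. \tag{5}$$

If $L_0$ were positive, then all $L_k$ would be positive. Summing (5) would give $1/L_0\ge\frac1{8\pi}\sum_k\lambda_k$, contradicting (3).

Hence $\mathbb E|p_\theta A|=0$ for every $\theta$. By Fubini, almost surely $|p_\theta A|=0$ for almost every $\theta$. Any such realization has $\mathcal I^1(A)=0$ and $\mathcal H^\varphi(A)>0$. This proves (iii)⇒(i). ∎

## 3. The classical implications

As in [PS], we use two standard facts. Neither was used in Section 2.

* **Frostman's lemma** ([M1, Theorem 8.8], whose proof applies to general gauges; it is stated in that generality in [BFVZ, §2.1]). Let $\varphi$ be continuous and nondecreasing with $\varphi(0+)=0$. If $A\subset\mathbb R^d$ is Borel and $\mathcal H^\varphi(A)>0$, then there are a constant $C$ and a probability measure $\nu$ with compact support in $A$ such that $\nu(B(x,r))\le C\varphi(r)$ for all $x$ and $r$.

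* **The energy criterion** (Kaufman [K]; [M1, Theorem 9.7]). Let $0<q<d$ be integers, and let $\nu$ be a compactly supported probability measure on $\mathbb R^d$ with $\iint|x-y|^{-q}\,d\nu\,d\nu<\infty$. Then the projection of $\nu$ onto almost every $q$-dimensional subspace is absolutely continuous.

**(i)⇒(ii).** Condition (i) forces $\varphi(0+)=0$, and $\varphi$ is continuous by (1). If $\mathcal H^\varphi(A)>0$, a Frostman measure $\nu$ on $A$ satisfies, for every $x$,
$$\int\frac{d\nu(y)}{|x-y|}=\int_0^\infty\frac{\nu(B(x,r))}{r^2}\,dr\le C\int_0^1\frac{\varphi(r)}{r^2}\,dr+1 .$$
So $\nu$ has finite energy, and $|p_\theta A|>0$ for almost every $\theta$.

**(ii)⇒(iii).** If $\mathcal I^1(A)=0$, then almost all projections of $A$ are null. By (ii), $\mathcal H^\varphi(A)=0$.

The proof of Theorem 1 is complete. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

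### 4.1. Finite measure and a decay rate

Covering the random set $A$ by its squares of generation $k$ gives
$$\mathcal H^\varphi(A)\le\sup_k\frac{\varphi(\sqrt2\,r_k)}{\varphi(r_k)}\le2.$$
Its closed $\delta$-neighbourhood $A(\delta)$ satisfies, for every $\theta$ and $0<\delta<1$,
$$\mathbb E\,|p_\theta A(\delta)|\le576\pi\Big(\int_\delta^1\frac{\varphi(r)}{r^2}\,dr\Big)^{-1}.$$

To see this, choose $n$ with $r_{n+1}<\delta\le r_n$. Repeat Step 4 for $k\le n$, with each $A_j$ replaced by $A_j(\delta)$. Now $F$ lies in an interval of length $4r_k$, so (5) holds with $16\pi$ in place of $8\pi$. Since $L_{n+1}\le4\delta$,
$$\frac1{L_0}\ge\frac1{16\pi}\sum_{k\le n}\lambda_k+\frac{\varphi(r_{n+1})}{4\delta}.$$
On the other hand, the computation in (4), with lower limit $\delta$ in the last integral, gives
$$\int_\delta^1\frac{\varphi(r)}{r^2}\,dr\le36\sum_{k\le n}\lambda_k+\frac{4\varphi(r_{n+1})}{\delta}.$$
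Comparing the two inequalities proves the bound.

### 4.2. Higher dimensions

**Theorem 3.** *Let $0<q<d$ be integers. Let $\varphi:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\varphi(r)/r^d$ nonincreasing. The following are equivalent.*

- **(i)** $\int_0^1\varphi(r)r^{-q-1}\,dr<\infty$.
- **(ii)** *Every Borel set $A\subset\mathbb R^d$ with $\mathcal H^\varphi(A)>0$ projects to a set of positive $q$-volume on almost every $q$-dimensional subspace.*
- **(iii)** *On Borel sets, $\mathcal H^\varphi$ is absolutely continuous with respect to the $q$-dimensional integral-geometric measure $\mathcal I^q$.*

In [PS, Corollary 1.3] this is proved when $\varphi(r)/r^{q-1}$ is nondecreasing and $\varphi(r)/r^{q+1}$ is nonincreasing, with the remark that these conditions could be relaxed.

*Proof.* The argument of Section 3, with the kernel $|x-y|^{-q}$, gives (i)⇒(ii)⇒(iii). Suppose that (i) fails. As before, we may assume $\varphi(0+)=0$ and $\varphi(1)=1$. Then $\varphi$ is continuous and $\varphi(r)/r^d\to\infty$ as $r\to0$. Constants below depend only on $d$ and $q$.

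*Step 1.* Let $m_k$ be the least positive integer $m$ with $2m^d\varphi(r_k/(4dm))\ge\varphi(r_k)$. Put $s_k=r_k/(4dm_k)$, and choose $r_{k+1}\in(0,s_k]$ with $2m_k^d\varphi(r_{k+1})=\varphi(r_k)$. Minimality gives $m_k^d\varphi(s_k)\le2^{d-1}\varphi(r_k)$. With $\lambda_k=\varphi(r_k)/r_k^q$, we obtain
$$\int_{r_{k+1}}^{r_k}\frac{\varphi(r)}{r^{q+1}}\,dr\le\varphi(s_k)\big(r_{k+1}^{-q}+r_k^{d-q}s_k^{-d}\big)\le C(\lambda_{k+1}+\lambda_k).$$
So $\sum_k\lambda_k=\infty$.

*Steps 2 and 3.* Use cubes, with $v_k$ uniform on the sphere of radius $ds_k$. The two children in a cell are disjoint and lie in its interior, since $2\sqrt d\,s_k>r_{k+1}$ and $ds_k+r_{k+1}/2<2ds_k$. A set of diameter $r\in(r_{k+1},r_k]$ has mass at most
$$(2+m_kr/r_k)^d\,\varphi(r_k)/m_k^d\le C\varphi(r).$$
Hence $\mathcal H^\varphi(A)>0$.

*Step 4.* Fix a $q$-dimensional subspace $V$, and put $b=2ds_k\le r_k$. The projection of $2v_k$ onto $V$ has density
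$$c_{d,q}\,b^{-q}\big(1-|t|^2/b^2\big)^{(d-q-2)/2}\qquad(|t|<b),$$
which is at least $cb^{-q}$ for $|t|\le b/2$. Partition $F=p_V(G_k+A_{k+1})$ into at most $C(r_k/b)^q$ Borel pieces of diameter at most $b/2$. The proof of Lemma 2 gives expected overlap at least $c|F|^2/r_k^q$, where $|F|$ now denotes $q$-volume. Thus (5) holds with a positive constant in place of $1/(8\pi)$, and we conclude as before. ∎

### 4.3. A gauge that the four-disc model misses

Let $t_n=2^{-n^2}$ and
$$\varphi(r)=\sum_{n\ge1}t_n\min\{1,r^2/t_n^2\}.$$
This gauge satisfies the hypotheses of Theorem 1. The integral in (i) diverges, since each summand contributes at least $1$. At $u_n=\sqrt{t_nt_{n+1}}$ we have $\varphi(u_n)\le4t_{n+1}$.

Suppose that $\mathcal H^\varphi(K)>0$ and that, for each $j$, the set $K$ is covered by $4^j$ discs of radius $\rho_j$, where $\rho_{j+1}\le\rho_j/3$. Then $4^{-j}\le C\varphi(\rho_j)$ for all $j$. Given $u\le\rho_j$, apply this at the index $j+\lceil\log_3(\rho_j/u)\rceil$. Since $\log_34<3/2$, we get
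$$4^{-j}\le C(\rho_j/u)^{3/2}\varphi(u).$$
For $\rho_j\in[u_n,u_{n-1}]$ it follows that
$$4^{-j}\le C\min\big\{t_n,\ (\rho_j/u_n)^{3/2}t_{n+1}\big\}\le C\,t_n^{1/3}t_{n+1}^{2/3}\,\frac{\rho_j}{u_n}\le C\,2^{-n/3}\rho_j .$$
Only $O(n)$ indices $j$ have $\rho_j\in[u_n,u_{n-1}]$, so $\sum_j4^{-j}/\rho_j<\infty$. By [CDD], this forces $\mathcal I^1(K)>0$ for their four-disc sets, whatever the rotations. So none of those sets is an example for this gauge.
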